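\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\calL{\mathcal{L}}
\newcommand\calC{\mathcal{C}}
\newcommand\calK{\mathcal{K}}
\newcommand\calV{\mathcal{V}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Whom{V_{\mathrm{hom}}}
\newcommand\Wlin{W^{\mathrm{lin}}}
\newcommand\eps{\varepsilon}
\newcommand\mean[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
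{\LARGE Frustrated interactions in stable crystals:\\[1mm]
existence of nonnegative cluster energies}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We determine which finite-range lattice energies can be rewritten as a sum of nonnegative cluster energies that vanish only on rigid motions. For frame-indifferent many-body potentials with polynomial growth, on any multilattice and in any dimension, this is possible if and only if the crystal satisfies a Peierls condition and its homogenized energy is coercive. The cluster energy is constructed explicitly. In particular, the dynamical matrix of every stable, stress-free harmonic crystal is the hermitian square of a matrix of trigonometric polynomials. For crystals under load we show that the only further obstruction is a failure of strict polyconvexity of the homogenized energy, and that it occurs for phonon-stable lattices in three dimensions.
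\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Rigorous derivations of elasticity from atomistic models follow two different routes. The first one deals with global minimizers. It was used by Friesecke and Theil \cite{FT02} and by Conti, Dolzmann, Kirchheim and M\"uller \cite{CDKM06} to prove the Cauchy--Born rule, and later to derive linear and nonlinear elasticity \cite{Sch09,BS13}, to treat positive temperature \cite{ABKM19}, and to obtain the line tension of dislocations \cite{CGO24}. These results on the behavior near the ground state share one structural hypothesis. The energy is assumed to be the sum of the translates of a single \emph{cluster energy}, or cell energy, which is nonnegative, vanishes exactly on rigid motions, and is nondegenerate there. The second route, opened by E and Ming \cite{EM07} and developed in \cite{OT13,BS16}, starts from a stability condition on the total energy and produces local minimizers.

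Interatomic potentials do not come in the form required by the first route. As soon as a pair potential reaches beyond the nearest neighbours, the bonds are typically prestressed and some of them have negative stiffness. The crystal is then frustrated: it minimizes the total energy without minimizing the individual terms. However, there are infinitely many ways of distributing the same total energy among the sites, and for special models a good one can be found by hand. This raises the question of whether the cluster hypothesis restricts the class of materials, or whether every stable crystal satisfies it once its energy is suitably redistributed.

To our knowledge this question has not been answered, even for harmonic crystals in three dimensions. In that case it asks whether the dynamical matrix factorizes as $D(k)=B(k)^*B(k)$, with $B$ a rectangular matrix of trigonometric polynomials. Such a factorization is, for example, the starting point of the simulation method in \cite{Li25}. It is known to exist for strictly positive symbols \cite{Dri04}, for scalar symbols with finitely many nondegenerate zeros \cite{Sche03,Mar06}, and in two variables, see \cite{DKMV26} and the references there. None of these results covers a three-dimensional crystal, whose symbol is a matrix that degenerates on the acoustic modes.

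There is a classical counterpart for spin systems. Holszty\'nski and Slawny \cite{HS78} showed that an interaction whose terms can be minimized simultaneously, and which has finitely many ground states, satisfies the Peierls condition. Mi\c{e}kisz \cite{Mie98} showed that some finite-range interactions cannot be brought to this form. In elasticity there are two additional difficulties. The ground states form a continuum, and a local disturbance creates a strain field of long range.

Our main result, Theorem~\ref{thmain} in Section~\ref{secmain}, answers the question for finite-range potentials with $p$-growth. \emph{A crystal admits a coercive cluster energy if and only if it satisfies a Peierls condition and its homogenized energy is coercive.} Both conditions involve only the total energy. The redistribution has finite range, preserves frame indifference, and loses an arbitrarily small part of the stability constant. For harmonic crystals the two conditions reduce to phonon stability and positivity of the elastic moduli (Theorem~\ref{thharm}). This gives the factorization of the dynamical matrix. It also gives a cluster energy near equilibrium for every smooth finite-range potential with a stable stress-free lattice, regardless of its growth (Corollary~\ref{corlocal}). For a crystal under load one is also free to add null Lagrangians, as in \cite{FT02,CDKM06}. Theorem~\ref{thload} determines exactly when this leads to a coercive cluster energy, and Example~\ref{exterp} exhibits a phonon-stable lattice for which it does not.

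The proof modifies an arbitrary deformation near the boundary of a large cube so that it becomes periodic, and applies the stability inequality to the result. The error is not small, since the cube may be bent or twisted. The key observation is that, by geometric rigidity \cite{FJM02}, the error is bounded by a small multiple of the strain plus the increment of a frame-indifferent local quantity between two length scales. These increments telescope, so that their average over many scales is as small as we wish. The selection of scales has an antecedent in \cite{CGM11}, and we use a two-scale version of the multiscale Poincar\'e inequality of \cite{AKM16}.

The scope of our results is limited in three ways. We work with a reference configuration and a single energy well, so that we say nothing about particle systems in which neighbours change. The global theorem needs polynomial growth; potentials that permit fracture are covered only by the local statement. Finally, our clusters are very large. Example~\ref{exsize} shows that their size cannot be bounded in terms of the interaction range alone, but we do not know the optimal bound.

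Section~\ref{secmodel} introduces the model and the stability conditions. Section~\ref{seclocal} collects the local estimates, and Section~\ref{secmain} contains the statement and the proof of the main theorem. Loaded and harmonic crystals are treated in Section~\ref{secappl}. The two-scale Poincar\'e inequality is proved in Appendix~\ref{secpoinc}.

\section{The discrete model}\label{secmodel}

We treat nonlinear elasticity, linearized elasticity and models without rotational invariance at the same time. They differ only in the set of deformations that carry no strain.

\subsection{Discrete kinematics}

Let $n\ge2$, let $\calL=A\Z^n$ be a Bravais lattice, and let $X=\calL+\{b_1,\dots,b_s\}$, with $b_1=0$, be a multilattice. For $\ell\in\N$ we set
\[
Q_\ell:=A[0,\ell]^n,\qquad Z_\ell:=A\{0,\dots,\ell-1\}^n,\qquad \calC_\ell:=X\cap Q_\ell,
\]
and we refer to $Q_\ell$ as a cube. A \emph{deformation} is a map $y:X\to\R^m$, and a \emph{cluster} is a finite subset of $X$.

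\begin{definition}[Kinematics]
We consider three cases, in each of which $\beta\in\R^m$ is arbitrary.
\begin{itemize}
\item[(N)] $m=n$, $\calK=\SO(n)$, $K_0=\Id$. The symmetries are $y\mapsto Ry+\beta$, with $R\in\calK$.
\item[(L)] $m=n$, $\calK=\R^{n\times n}_{\mathrm{skew}}$, $K_0=0$. The symmetries are $y\mapsto y+Kx+\beta$, with $K\in\calK$.
\item[(T)] $m\ge1$, $\calK=\{0\}$, $K_0=0$. The symmetries are $y\mapsto y+\beta$.
\end{itemize}
The reference state is $y_0(x):=K_0x$. The maps $x\mapsto Kx+\beta$ with $K\in\calK$ are called rigid.
\end{definition}

We fix $p\ge2$, with $p=2$ in case (L), and write $\Phi(t):=t^2+t^p$. The strain of a cluster $\calC$ is measured by
\begin{equation}
d_\calC(y):=\min_{K\in\calK,\ \beta\in\R^m}\Bigl(\sum_{x\in\calC}|y(x)-Kx-\beta|^2\Bigr)^{1/2},\qquad W_\calC:=\Phi(d_\calC),
\end{equation}
and $W:=W_{\calC_1}$ is the strain energy of one unit cell.

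\subsection{Site potentials and cluster energies}

\begin{definition}[Site potentials]
A site potential is a continuous function $f$ of the restriction of $y$ to some cluster $\calC$, which is invariant under the symmetries, is of class $C^2$ near $y_0$, and obeys
\[
f(y_0)=0,\qquad |f|\le C(1+W_\calC).
\]
The vector space of all site potentials is denoted by $\calV$.
\end{definition}

No sign is required. The function $W$ belongs to $\calV$, because $d_{\calC_1}^2$ is the squared distance from a smooth manifold. For $a\in\calL$ and $\ell\in\N$ we define
\[
\tau_af(y):=f(y(\cdot+a)),\qquad S_\ell f:=\ell^{-n}\sum_{a\in Z_\ell}\tau_af .
\]
The energy of the crystal with site potential $f$ is the formal sum $\sum_{a\in\calL}\tau_af$. It does not change if energy is moved from one site to another.

\begin{definition}[Equivalence]
For $f,g\in\calV$ we write $f\simeq g$ if $f-g$ is a finite sum of terms $\tau_ah-h$, with $a\in\calL$ and $h\in\calV$. We write $f\succeq g$ if $f\simeq g+h$ for some nonnegative $h\in\calV$.
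\end{definition}

The relation $\succeq$ is transitive, and is preserved by sums and by multiplication with positive numbers. Every convex combination of translates of $f$ is equivalent to $f$.

\begin{definition}[Cluster energies]
A coercive cluster energy is a function $\widehat V\in\calV$ which, for some $\ell\in\N$ and $c>0$, depends only on $y|_{\calC_\ell}$ and satisfies $\widehat V\ge cW_{\calC_\ell}$.
\end{definition}

In case (N) this says that $\widehat V$ vanishes only on rigid maps, has a positive definite Hessian transversally to them, and has $p$-growth from below. For $p\ge n$ these are the hypotheses under which the Cauchy--Born rule is proved in \cite{CDKM06,BS13}, with $\calC_\ell$ as the cell.

\subsection{Stability conditions}

For $f\in\calV$ and a finitely supported $u:X\to\R^m$, the \emph{total energy} is the finite sum
\[
E_f[u]:=\sum_{a\in\calL}\tau_af(y_0+u).
\]
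We call $y$ \emph{periodic with mean gradient $F\in\R^{m\times n}$} if $y(x)-Fx$ is $\ell\calL$-periodic for some $\ell\in\N$. Its energy per cell is then $\mean f(y):=S_\ell f(y)$. Equivalent potentials have the same $E_f$ and the same $\mean f$. The homogenized energy of $V\in\calV$ is
\[
\Whom(F):=\inf\{\mean V(y): y\text{ periodic with mean gradient }F\}.
\]

\begin{definition}[Stability]
For $V\in\calV$ we consider the following conditions.
\begin{itemize}
\item[(P)] Peierls condition: there is $\delta>0$ such that $E_V[u]\ge\delta E_W[u]$ for all finitely supported $u$.
\item[(M)] Macroscopic coercivity: there is $\delta>0$ such that $\Whom(F)\ge\delta\,\Phi(\dist(F,\calK))$ for all $F$.
\item[(S$_\delta$)] Periodic stability: $\mean V(y)\ge\delta\mean W(y)$ for all periodic $y$.
\end{itemize}
\end{definition}

If $V$ is a quadratic form and $p=2$, then (P) is the usual phonon stability, see \cite{HO12,BS16} for its expression in terms of the dynamical matrix.

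In what follows, $C$ and $c$ are positive constants which may depend on $X$, $m$, $p$ and the potential under consideration. They do not depend on the deformation or, unless indicated, on the size of the cubes.

\section{Local estimates}\label{seclocal}

The estimates of this section hold for every deformation and involve only one cube at a time.

\subsection{Interpolation and rigidity}

We denote by $\tilde y:\R^n\to\R^m$ the continuous function which agrees with $y$ on $\calL$ and is multilinear in the coordinates $A^{-1}x$ on each cell $a+Q_1$. This interpolation reproduces affine maps and commutes with the symmetries. For $F\in\R^{m\times n}$ we set
\[
e_F(y):=\sum_{x\in\calC_1}|y(x)-y(0)-Fx|.
\]

We shall use the rigidity estimate in the following form. For $q\in\{2,p\}$ and $\varphi\in W^{1,q}(Q_\ell;\R^m)$ there is $K_*\in\calK$ such that
\begin{equation}\label{eqfjm}
\int_{Q_\ell}|\nabla\varphi-K_*|^q\,dx\le C\int_{Q_\ell}\dist^q(\nabla\varphi,\calK)\,dx .
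\end{equation}
This is trivial in case (T), and is Korn's inequality in case (L). In case (N) it is proved in \cite{FJM02} for $q=2$ and in \cite[Section~2.4]{CS06} for $1<q<\infty$. By scaling, $C$ does not depend on $\ell$.

\begin{lemma}\label{lemrig}
Let $y$ be a deformation and $\ell\in\N$.
\begin{enumerate}
\item[(i)] If $F$ is the average of $\nabla\tilde y$ over $Q_\ell$, then
\[
\fint_{Q_\ell}\Phi(|\nabla\tilde y-F|)\,dx+\Phi(\dist(F,\calK))\le C\,S_\ell W(y).
\]
\item[(ii)] For every $F\in\R^{m\times n}$,
\begin{align*}
\Phi(e_F(y))&\le CW(y)+C\int_{Q_1}\Phi(|\nabla\tilde y-F|)\,dx,\\
W(y)&\le C\Phi(e_F(y))+C\Phi(\dist(F,\calK)).
\end{align*}
\item[(iii)] There is a constant $C_\ell$ such that $W_{\calC_\ell}\le C_\ell\,S_\ell W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(K,\beta)$ attain $d:=d_{\calC_1}(y)$. Then $|\nabla\tilde y-K|\le Cd$ on $Q_1$. Using this in every cell, we see that the right-hand side of \eqref{eqfjm} for $\varphi=\tilde y$ is at most $C\ell^nS_\ell W(y)$. By Jensen's inequality, $|F-K_*|^q\le\fint_{Q_\ell}|\nabla\tilde y-K_*|^qdx$. Adding the cases $q=2$ and $q=p$ gives (i).

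For the first inequality in (ii) we have $e_F(y)\le Cd+C|K-F|$, and $|K-F|\le Cd+|\nabla\tilde y-F|$ at every point of $Q_1$. It suffices to apply $\Phi$ and integrate. For the second one we use $\beta=y(0)$ and the element of $\calK$ closest to $F$ in the definition of $d_{\calC_1}$.

Finally, let $F$ be as in (i). Every $x\in\calC_\ell$ is joined to $0$ by a chain of cells in $Q_\ell$, so that
\[
d_{\calC_\ell}(y)\le C_\ell\Bigl(\sum_{a\in Z_\ell}e_F(y(\cdot+a))+\dist(F,\calK)\Bigr).
\]
Thus (iii) follows from (i) and (ii).
\end{proof}

\subsection{Oscillations of the gradient across scales}

We measure the distance of $y$ from the affine maps on $Q_\ell$ by the gap in Jensen's inequality,
\begin{equation}
P_\ell(y):=\fint_{Q_\ell}\Phi(|\nabla\tilde y|)\,dx-\Phi\Bigl(\Bigl|\fint_{Q_\ell}\nabla\tilde y\,dx\Bigr|\Bigr),
\end{equation}
where matrices carry the Euclidean norm. If $k$ divides $\ell$, we subdivide $Q_\ell$ into the cubes $a+Q_k$, $a\in kZ_{\ell/k}$. We denote by $\Pi_k$ the operator which replaces a function by its average on each of them, and set
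\begin{equation}\label{eqdelta}
\Delta_{\ell,k}:=P_\ell-\Bigl(\frac k\ell\Bigr)^n\sum_{a\in kZ_{\ell/k}}\tau_aP_k .
\end{equation}

\begin{lemma}\label{lemgap}
The function $P_\ell$ belongs to $\calV$, and
\begin{equation}\label{eqPbound}
0\le P_\ell\le C\,S_\ell W .
\end{equation}
Moreover, $\Delta_{\ell,k}\simeq P_\ell-P_k$ and, with $F:=\fint_{Q_\ell}\nabla\tilde y\,dx$,
\begin{equation}\label{eqDbound}
\fint_{Q_\ell}\Phi(|\Pi_k\nabla\tilde y-F|)\,dx\le C\Delta_{\ell,k}(y).
\end{equation}
\end{lemma}

\begin{proof}
The function $P_\ell$ is of class $C^2$ and vanishes on affine maps. It is invariant under the symmetries: in case (N) because $|RF|=|F|$, and in case (L) because it is then twice the variance of $\nabla\tilde y$.

For $q\ge2$ and all matrices $F$, $H$ one has the elementary inequalities
\begin{equation}\label{equnif}
c|H|^q\le|F+H|^q-|F|^q-q|F|^{q-2}F\cdot H\le C(|F|^{q-2}|H|^2+|H|^q).
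\end{equation}
We average them with $H=\nabla\tilde y-F$, for which the linear term disappears. If $p=2$, this and Lemma~\ref{lemrig}(i) give \eqref{eqPbound}. If $p>2$, then $\calK$ is bounded, and by Young's inequality
\[
|F|^{p-2}|H|^2\le C\bigl(|H|^2+|H|^p+\dist^p(F,\calK)\bigr).
\]
Again \eqref{eqPbound} follows from Lemma~\ref{lemrig}(i). In particular, $P_\ell\in\calV$.

The equivalence is immediate from \eqref{eqdelta}. Inserting the definition of $P_\ell$ and $P_k$, we find
\[
\Delta_{\ell,k}(y)=\fint_{Q_\ell}\Phi(|\Pi_k\nabla\tilde y|)\,dx-\Phi(|F|).
\]
The lower bound in \eqref{equnif}, with $H=\Pi_k\nabla\tilde y-F$, yields \eqref{eqDbound}.
\end{proof}

The next lemma shows that a function is small if the averages of its gradient on a finer scale are small. It is proved in Appendix~\ref{secpoinc}.

\begin{lemma}\label{lempoinc}
Let $q\in\{2,p\}$, let $k$ divide $\ell$, and let $v\in W^{1,q}(Q_\ell;\R^m)$ have average zero. Then
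\[
\|v\|_{L^q(Q_\ell)}\le Ck\|\nabla v\|_{L^q(Q_\ell)}+C\ell\|\Pi_k\nabla v\|_{L^q(Q_\ell)}.
\]
\end{lemma}

\subsection{Removal of the prestress}

In a frustrated crystal the differential $DV(y_0)$ does not vanish. We say that $y_0$ is a \emph{stress-free equilibrium} of $V$ if
\begin{equation}\label{eqequil}
DV(y_0)u=0\quad\text{whenever }u(x)=Gx+v(x),\ G\in\R^{m\times n},\ v\text{ $\calL$-periodic}.
\end{equation}
This holds if $\mean V\ge0$ on all periodic deformations, since then $V(y_0+tu)=\mean V(y_0+tu)$ has a minimum at $t=0$. In particular, it follows from either (M) or (S$_\delta$).

\begin{lemma}\label{lemlin}
Let $V\in\calV$ obey \eqref{eqequil}. Then there are $r\in\N$ and $V_1\simeq V$ such that $V_1$ depends only on $y|_{\calC_r}$, $DV_1(y_0)=0$, and $|V_1|\le CW_{\calC_r}$.
\end{lemma}

\begin{proof}
For $x,x'\in X$ we consider the function
\[
\tfrac12\bigl(|y(x)-y(x')|^2-|x-x'|^2\bigr)\ \text{ in case (N)},\qquad (x-x')\cdot(y(x)-y(x'))\ \text{ in case (L)},
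\]
and the components of $y(x)-y(x')$ in case (T). Let $\mathcal H\subseteq\calV$ be the span of all these functions.

If $w:X\to\R^m$ satisfies $Dh(y_0)w=0$ for all $h\in\mathcal H$, then $w(x)=Kx+\beta$, with $K$ skew-symmetric in cases (N) and (L), and $K=0$ in case (T). The last case is clear. In the other two we may assume $w(0)=0$, and obtain $x\cdot w(x')+x'\cdot w(x)=0$ for all $x,x'\in X$. Letting $x'$ run through a basis of $\calL$ shows that $w$ is linear, and the same identity shows that it is skew-symmetric.

The differentials at $y_0$ of site potentials lie in the space of finitely supported linear forms on maps $u:X\to\R^m$. The algebraic dual of this space is the space of all such maps. Let $\mathcal B$ be the span of the forms $D(\tau_ah-h)(y_0)$, with $a\in\calL$ and $h\in\mathcal H$. We claim that $DV(y_0)\in\mathcal B$. It suffices to show that $DV(y_0)u=0$ for every $u$ annihilated by $\mathcal B$. For such a $u$, the previous paragraph gives
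\[
u(x+a)-u(x)=K_ax+\beta_a\qquad\text{for all }a\in\calL,\ x\in X.
\]
Taking second differences, $K_aa'=K_{a'}a$ for $a,a'\in\calL$. Hence $K_aa'\cdot a''$ is symmetric in $(a,a')$ and antisymmetric in $(a',a'')$, which forces $K_a=0$. Then $a\mapsto\beta_a$ is additive, so that $u$ has the form in \eqref{eqequil}. This proves the claim.

We thus obtain $V_1\simeq V$ with $DV_1(y_0)=0$. Replacing $V_1$ by a translate, we can assume that it depends only on $y|_{\calC_r}$ for some $r$. After applying a symmetry, any $y$ is at distance $d_{\calC_r}(y)$ from $y_0$ on $\calC_r$. The bound $|V_1|\le CW_{\calC_r}$ follows from Taylor's formula if this distance is small, and from the growth condition otherwise.
\end{proof}

\section{The localization result}\label{secmain}

We can now state the main theorem. Its proof is split into three propositions. The first one combines the microscopic and the macroscopic stability condition into one inequality (Section~\ref{secPM}). The second one localizes this inequality up to an error that compares two scales (Section~\ref{sectwo}). The third one removes the error by averaging (Section~\ref{secaver}).

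\begin{theorem}\label{thmain}
Let $V\in\calV$, in any of the cases (N), (L), (T). The following are equivalent:
\begin{enumerate}
\item[(i)] $V$ satisfies (P) and (M).
\item[(ii)] $V$ satisfies (S$_\delta$) for some $\delta>0$.
\item[(iii)] $V\simeq\widehat V$ for a coercive cluster energy $\widehat V$.
\end{enumerate}
If (S$_\delta$) holds, then $V\succeq\delta'W$ for every $\delta'<\delta$. If, in case (L) or (T), $p=2$ and $V$ is a quadratic form, then $\widehat V$ and all functions entering these equivalences can be taken to be quadratic forms.
\end{theorem}

\begin{proof}
Assume (iii). Since $\widehat V\ge cW$, condition (P) holds and $\mean V\ge c\mean W$. If $y$ is periodic with mean gradient $F$, then $F$ is the average of $\nabla\tilde y$ over a period. Thus (M) follows from Lemma~\ref{lemrig}(i). The implication from (i) to (ii) is Proposition~\ref{propPM}, and the remaining assertions are contained in Proposition~\ref{propaver}.
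\end{proof}

\begin{remark}
{\rm The constant is optimal, since $V\succeq\delta'W$ implies (S$_{\delta'}$). The theorem also provides stable free surfaces. For a finite set $\Lambda\subset\calL$, the energies $\sum_{a\in\Lambda}\tau_aV$ and $\sum_{a\in\Lambda}\tau_a\widehat V$ differ only by terms located within a fixed distance from the boundary of $\Lambda$. The second one is nonnegative, and vanishes only if every cluster moves rigidly.}
\end{remark}

\subsection{Periodic stability}\label{secPM}

\begin{proposition}\label{propPM}
If $V\in\calV$ satisfies (P) and (M), then it satisfies (S$_\delta$) for some $\delta>0$.
\end{proposition}

\begin{proof}
Let $\delta$ be admissible in both (P) and (M). By Lemma~\ref{lemlin} we may assume that $U:=V-\delta W$ depends only on $y|_{\calC_r}$ and obeys $|U|\le CW_{\calC_r}$.

Let $y(x)=Fx+v(x)$, with $v$ $\ell\calL$-periodic. After applying a symmetry, $|F-K_0|=\dist(F,\calK)$. We fix $\theta\in C_c^\infty(\R^n)$ with $\theta=1$ on $Q_1$, and for $L\in\ell\N$ we define
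\[
u_L(x):=\theta(x/L)(F-K_0)x+\chi_{Q_L}(x)v(x).
\]
By (P), $E_U[u_L]\ge0$. We divide the clusters $a+\calC_r$ into three groups. Those contained in $Q_L$, where $y_0+u_L=y$, contribute $L^n\mean U(y)+O(L^{n-1})$. Those which meet both $Q_L$ and its complement contribute $O(L^{n-1})$. Here the error terms depend on $y$. Of the remaining clusters at most $CL^n$ meet the support of $u_L$. Each of them contributes at most $C\Phi(|F-K_0|)$, because $x\mapsto\theta(x/L)(F-K_0)x$ has Lipschitz constant at most $C|F-K_0|$. Dividing by $L^n$ and letting $L\to\infty$, we obtain
\[
\mean V(y)\ge\delta\mean W(y)-C\Phi(\dist(F,\calK)),
\]
with $C$ independent of $y$. By (M), the last term is at least $-C\delta^{-1}\mean V(y)$, and the assertion follows.
\end{proof}

\subsection{The estimate on two scales}\label{sectwo}

\begin{proposition}\label{proptwo}
Let $U\in\calV$ depend only on $y|_{\calC_r}$, with $|U|\le CW_{\calC_r}$ and $\mean U\ge0$ on all periodic deformations. Then there is $C_*>0$ such that, for all integers $N\ge10$ and $k\ge r$,
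\begin{equation}\label{eqtwo}
U\succeq-C_*\Bigl[\frac1NW+N^p\bigl(P_{N^2k}-P_k\bigr)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
We set $w:=Nk$ and $\ell:=N^2k$. For $j\in\{3,4\}$ we consider the boundary layer
\[
B_j:=Z_\ell\setminus A[jw,\ell-jw)^n ,
\]
and we let $I:=Z_\ell\setminus B_3$. Then
\begin{equation}\label{eqcount}
\#B_4\le\frac{8n}N\ell^n,\qquad \#I\ge\Bigl(\frac25\Bigr)^n\ell^n .
\end{equation}
Fix a deformation $y$, and let $F$ be the average of $\nabla\tilde y$ over $Q_\ell$. We write $v(x):=y(x)-Fx-\beta$, with $\beta$ chosen so that $\tilde v$ has average zero on $Q_\ell$.

\emph{Step 1: A periodic competitor.} Let $\theta:\R^n\to[0,1]$ have Lipschitz constant at most $C/w$, with $\theta=1$ on $A[2w,\ell-2w]^n$ and $\theta=0$ outside $A(w,\ell-w)^n$. The deformation
\[
z(x):=Fx+\beta+\sum_{t\in\ell\calL}(\theta v)(x+t)
\]
is periodic, and on $\calC_\ell$ only the term $t=0$ is present. Since $r\le w$, we have $z=y$ on $a+\calC_r$ for every $a\in I$. Therefore $\mean U(z)\ge0$ reads
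\[
\sum_{a\in I}\tau_aU(y)\ge-\sum_{a\in B_3}\tau_aU(z).
\]
By Lemma~\ref{lemrig}(iii), $|U|\le C\sum_{a'\in Z_r}\tau_{a'}W$. Every element of $B_3+Z_r$ is congruent to an element of $B_4$ modulo $\ell\calL$, and $a\mapsto\tau_aW(z)$ is $\ell\calL$-periodic. We conclude that
\begin{equation}\label{eqstep1}
\sum_{a\in I}\tau_aU(y)\ge-C\sum_{a\in B_4}\tau_aW(z).
\end{equation}

\emph{Step 2: The strain in one cell.} For $a\in Z_\ell$ and $x\in\calC_1$ we have
\[
z(a+x)-z(a)-Fx=\theta(a+x)\bigl(v(a+x)-v(a)\bigr)+\bigl(\theta(a+x)-\theta(a)\bigr)v(a).
\]
Hence $e_F(z(\cdot+a))\le e_F(y(\cdot+a))+C|v(a)|/w$. As $\tilde v$ is multilinear on each cell, $|v(a)|^q\le C\int_{a+Q_1}|\tilde v|^qdx$ for $q\in\{2,p\}$. Using both inequalities of Lemma~\ref{lemrig}(ii), we obtain
\begin{equation}\label{eqstep2}
\tau_aW(z)\le C\Bigl[\tau_aW(y)+\Phi(\dist(F,\calK))+\int_{a+Q_1}\Bigl(\Phi(|\nabla\tilde v|)+\Phi\Bigl(\frac{|\tilde v|}w\Bigr)\Bigr)dx\Bigr].
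\end{equation}

\emph{Step 3: Summation over the layer.} We sum \eqref{eqstep2} over $a\in B_4$ and estimate the last three terms. By \eqref{eqcount} and Lemma~\ref{lemrig}(i),
\[
\#B_4\,\Phi(\dist(F,\calK))\le\frac{C\ell^n}NS_\ell W(y).
\]
The set $\omega:=B_4+Q_1$ is a union of cubes of the subdivision of side $k$, because $k$ divides $w$. We write
\[
\nabla\tilde v=(\nabla\tilde y-\Pi_k\nabla\tilde y)+(\Pi_k\nabla\tilde y-F).
\]
Applying Lemma~\ref{lemrig}(i) to the first term in each of these cubes, and \eqref{eqDbound} to the second term, we get
\[
\int_\omega\Phi(|\nabla\tilde v|)\,dx\le C\sum_{a\in B_4}\tau_aW(y)+C\ell^n\Delta_{\ell,k}(y).
\]
Finally, $k/w=1/N$ and $\ell/w=N$. Lemma~\ref{lempoinc}, Lemma~\ref{lemrig}(i) and \eqref{eqDbound} then give
\begin{align*}
\int_{Q_\ell}\Phi\Bigl(\frac{|\tilde v|}w\Bigr)dx
&\le\frac C{N^2}\int_{Q_\ell}\Phi(|\nabla\tilde v|)\,dx+CN^p\int_{Q_\ell}\Phi(|\Pi_k\nabla\tilde v|)\,dx\\
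&\le C\ell^n\Bigl(\frac1{N^2}S_\ell W(y)+N^p\Delta_{\ell,k}(y)\Bigr).
\end{align*}

\emph{Step 4: Conclusion.} We insert these bounds in \eqref{eqstep1} and divide by $\#I$. Since all error terms are nonnegative, \eqref{eqcount} leads to
\begin{equation}\label{eqpoint}
\frac1{\#I}\sum_{a\in I}\tau_aU+C\Bigl[\frac1{\ell^n}\sum_{a\in B_4}\tau_aW+\frac1NS_\ell W+N^p\Delta_{\ell,k}\Bigr]\ge0 .
\end{equation}
This holds at every $y$, with $C$ independent of $N$ and $k$. The left-hand side is an element of $\calV$ which depends only on $y|_{\calC_\ell}$. By Lemma~\ref{lemgap} it is equivalent to
\[
U+C\Bigl[\Bigl(\frac{\#B_4}{\ell^n}+\frac1N\Bigr)W+N^p(P_\ell-P_k)\Bigr].
\]
Recalling \eqref{eqcount}, $W\ge0$ and $P_\ell-P_k\succeq0$, we obtain \eqref{eqtwo}.
\end{proof}

\subsection{Averaging over the scales}\label{secaver}

\begin{proposition}\label{propaver}
Let $V\in\calV$ satisfy (S$_\delta$), and let $0<\delta'<\delta$. Then $V\succeq\delta'W$, and $V$ is equivalent to a coercive cluster energy. In the quadratic setting of Theorem~\ref{thmain}, all functions involved can be taken to be quadratic forms.
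\end{proposition}

\begin{proof}
Let $V_1$ and $r$ be as in Lemma~\ref{lemlin}. Then $U:=V_1-\delta W$ satisfies the assumptions of Proposition~\ref{proptwo}. Fix $N\ge10$ and an integer $J\ge N^{p+1}$, and set $k_j:=rN^{2j}$. We average \eqref{eqtwo} over $k=k_0,\dots,k_{J-1}$. The sum telescopes, with the result
\[
U\succeq-C_*\Bigl[\frac1NW+\frac{N^p}J\bigl(P_{k_J}-P_{k_0}\bigr)\Bigr].
\]
By \eqref{eqPbound}, $P_{k_0}\ge0$ and $P_{k_J}\le CS_{k_J}W\simeq CW$, with $C$ independent of $k_J$. Therefore $U\succeq-CN^{-1}W$. Choosing $N$ so that $C/N\le\delta-\delta'$, we obtain
\[
V\simeq\delta'W+h
\]
for some nonnegative $h\in\calV$. By construction, $h$ depends only on $y|_{\calC_\ell}$, where $\ell:=k_J$. The function
\begin{equation}\label{eqVhat}
\widehat V:=\delta'S_\ell W+h
\end{equation}
is equivalent to $V$, and is a coercive cluster energy by Lemma~\ref{lemrig}(iii).

In the quadratic setting we can take for $V_1$ a translate of $V$. The functions $W$ and $P_k$ are then quadratic forms, and the construction uses only linear combinations of translates of $V$, $W$ and the $P_k$.
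\end{proof}

\begin{remark}
{\rm The cluster energy is explicit: $h$ is the average over the $J$ scales of the left-hand side of \eqref{eqpoint}, plus nonnegative combinations of $W$, $\Delta_{k_{j+1},k_j}$, $P_{k_0}$ and $CS_\ell W-P_\ell$. The side of the cluster is $\ell=rN^{2J}$, with $N$ of order $(\delta-\delta')^{-1}$ and $J$ of order $N^{p+1}$.}
\end{remark}

\section{Loaded and harmonic crystals}\label{secappl}

We first turn to homogeneous states that carry a stress. We then specialize to quadratic energies, and return to anharmonic potentials near equilibrium.

\subsection{Crystals under load}

If $y_*$ is a homogeneous state of a frame-indifferent potential $V_*$, then $V(u):=V_*(y_*+u)-V_*(y_*)$ is in general invariant only under translations. We therefore work in case (T). Condition (P) says that $y_*$ is the strict minimizer among its finitely supported perturbations. We look for a cluster energy with the same total energy $E_V$, which leaves more freedom than the relation $\simeq$.

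We call $M:\R^{m\times n}\to\R$ a \emph{null Lagrangian} if it is a linear combination of minors of order at least one and $|M(F)|\le C(1+|F|^p)$. We recall that a continuous function $M$ with $M(0)=0$ is such a combination if and only if
\begin{equation}\label{eqnull}
\int_{Q_1}\bigl(M(F+\nabla\varphi)-M(F)\bigr)\,dx=0
\end{equation}
for all $F$ and all smooth $\varphi$ with compact support in the interior of $Q_1$, see \cite[Theorem~5.20]{Dac08}. In that case \eqref{eqnull} also holds for periodic Lipschitz functions $\varphi$.

\begin{lemma}\label{lemnull}
In case (T), let $f\in\calV$ satisfy $E_f=0$. Then $M(F):=f(x\mapsto Fx)$ is a null Lagrangian, and $\mean f(y)=M(F)$ for every periodic $y$ with mean gradient $F$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^n;\R^m)$ and $u_L(x):=L\psi(x/L)$. Near $a\in\calL$ the function $u_L$ differs by $O(1/L)$ from an affine map with gradient $\nabla\psi(a/L)$. Since $f$ is continuous,
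\[
0=\lim_{L\to\infty}L^{-n}E_f[u_L]=\frac1{|Q_1|}\int_{\R^n}M(\nabla\psi)\,dx .
\]
We choose $\psi$ with $\psi(x)=Fx$ on $Q_1$. Subtracting the identities for $\psi+\varphi$ and $\psi$ gives \eqref{eqnull}. The growth bound is inherited from $f$.

If $y(x)=Fx+v(x)$ with $v$ periodic, then for the same $\psi$
\[
0=E_f[u_L+\chi_{Q_L}v]-E_f[u_L]=L^n\bigl(\mean f(y)-M(F)\bigr)+O(L^{n-1}),
\]
which proves the second assertion.
\end{proof}

\begin{theorem}\label{thload}
In case (T), let $V\in\calV$ satisfy (P). There is a coercive cluster energy $\widehat V$ with $E_{\widehat V}=E_V$ if and only if there are a null Lagrangian $M$ and $\delta>0$ such that
\begin{equation}\label{eqpoly}
\Whom(F)\ge M(F)+\delta\,\Phi(|F|)\qquad\text{for all }F\in\R^{m\times n}.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eqpoly}, and set $\widetilde M(y):=\fint_{Q_1}M(\nabla\tilde y)\,dx$. Then $\widetilde M\in\calV$, $E_{\widetilde M}=0$, and $\mean{\widetilde M}(y)=M(F)$ if $y$ is periodic with mean gradient $F$. Hence $V-\widetilde M$ satisfies (P) and (M), and Theorem~\ref{thmain} provides $\widehat V$.

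Conversely, we apply Lemma~\ref{lemnull} to $f:=V-\widehat V$. For periodic $y$ with mean gradient $F$ this gives $\mean V(y)=M(F)+\mean{\widehat V}(y)$, and the last term is at least $c\,\Phi(|F|)$ by Lemma~\ref{lemrig}(i).
\end{proof}

\subsection{Harmonic crystals}

Let $p=2$, and let $V$ be a quadratic form, in case (L) or (T). Its elastic moduli, relaxed over the shifts of the sublattices, are given by
\begin{equation}\label{eqmoduli}
\C(F):=\inf\{V(x\mapsto Fx+v(x)): v\text{ $\calL$-periodic}\}.
\end{equation}

\begin{theorem}\label{thharm}
Let $V$ be a quadratic form which satisfies (P).
\begin{enumerate}
\item[(i)] In case (L), $V$ is equivalent to a coercive quadratic cluster energy if and only if $\C(F)>0$ for all symmetric $F\ne0$.
\item[(ii)] In case (T), there is a coercive quadratic cluster energy with the same total energy as $V$ if and only if $\C-M$ is positive definite for some linear combination $M$ of $2\times2$ minors. This condition always holds if $\min\{m,n\}\le2$.
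\end{enumerate}
Whenever the respective condition holds, the dynamical matrix factorizes as $D(k)=B(k)^*B(k)$, where $B$ is a rectangular matrix of trigonometric polynomials.
\end{theorem}

\begin{proof}
We first show that $\Whom=\C$. Using (P) with $u=\chi_{Q_L}v$ and letting $L\to\infty$, we find $\mean V(v)\ge\delta\mean W(v)$ for every $\ell\calL$-periodic $v$. In particular, $V$ is positive definite on $\calL$-periodic maps modulo constants. The infimum in \eqref{eqmoduli} is thus attained at a unique $v_F$ with $v_F(0)=0$, which is linear in $F$, and $\C$ is a quadratic form.

Now let $y=Fx+v$, with $v$ $\ell\calL$-periodic. We write $v=v_0+v_1$, where $v_0$ is the average of the lattice translates of $v$. The translates of $Fx+v_0$ differ from each other by constants, and those of $v_1$ average to zero. The mixed term therefore vanishes, and
\[
\mean V(y)=V(Fx+v_0)+\mean V(v_1)\ge\C(F).
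\]
Equality holds for $v=v_F$, so that $\Whom=\C$.

In case (L), $\C(F)$ depends only on the symmetric part of $F$, and (i) follows from Theorem~\ref{thmain}. In case (T), scaling shows that the linear part of $M$ in \eqref{eqpoly} must vanish. The equivalence in (ii) then follows from Theorem~\ref{thload}; its proof yields a quadratic form, because $V-\widetilde M$ is one.

Next we use (P) with $u_L(x):=L\psi(x/L)+v_{\nabla\psi(x/L)}(x)$, where $\psi\in C_c^\infty(\R^n;\R^m)$. Dividing by $L^n$ and letting $L\to\infty$ gives
\[
\int_{\R^n}\C(\nabla\psi)\,dx\ge c\int_{\R^n}|\nabla\psi|^2dx .
\]
Thus $\C-c|\cdot|^2$ is quasiconvex. If $\min\{m,n\}\le2$, every quasiconvex quadratic form is the sum of a nonnegative form and a combination of $2\times2$ minors, see \cite{Ter39} and \cite[Section~5.3]{Dac08}. This completes the proof of (ii).

Finally, the nonnegative form $\widehat V$ is a finite sum of squares of finitely supported linear forms. Their Fourier symbols are the rows of $B$, up to the normalization of $D$.
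\end{proof}

For $n=2$ the existence of the factorization also follows from the two-variable theorem in \cite{DKMV26}.

\begin{remark}
{\rm The dislocation model of Conti, Garroni and Ortiz \cite{CGO24}, a variant of that of Ariza and Ortiz \cite{AO05}, is built on a quadratic cluster energy for possibly incompatible bond fields $\xi$. That energy is required to be invariant under linearized rotations and coercive modulo them. By Theorem~\ref{thharm}(i), the force constants of every stable harmonic Bravais crystal arise from such an energy. Indeed, let $\xi$ be an antisymmetric field on the pairs of points of $\calC_\ell$. Let $du$ denote the field of differences of a displacement $u$, and let $u_\xi$ minimize $|\xi-du|^2$. Then
\[
E_\calC[\xi]:=\widehat V(u_\xi)+|\xi-du_\xi|^2
\]
has the required invariance, controls $\min_{K\in\calK}|\xi-d(Kx)|^2$, and satisfies $E_\calC[du]=\widehat V(u)$.}
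\end{remark}

\subsection{Anharmonic potentials near equilibrium}

The next statement involves only the first two derivatives of $V$ at $y_0$. After a cutoff at large strains, it applies to every frame-indifferent finite-range potential which is of class $C^2$ near the reference state, such as a truncated Lennard-Jones potential. We take $p=2$, and write $\Wlin$ for the function $W$ of case (L).

\begin{corollary}\label{corlocal}
In case (N), let $y_0$ be a stress-free equilibrium of $V\in\calV$, and set $H_0(u):=\frac12D^2V(y_0)(u,u)$. Assume that, for some $\delta>0$ and all finitely supported $u$,
\[
\sum_{a\in\calL}\tau_aH_0(u)\ge\delta\sum_{a\in\calL}\tau_a\Wlin(u),
\]
and that $H_0(Gx+v)>0$ for all symmetric $G\ne0$ and all $\calL$-periodic $v$. Then there are $L\in\N$, $c,\rho>0$, and $\widehat V\simeq V$ depending only on $y|_{\calC_L}$, such that
\[
\widehat V(y)\ge c\,d_{\calC_L}^2(y)\qquad\text{whenever }d_{\calC_L}(y)\le\rho .
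\]
\end{corollary}

\begin{proof}
Let $V_1$ be as in Lemma~\ref{lemlin}, and $H(u):=\frac12D^2V_1(y_0)(u,u)$. By invariance, $DV_1$ vanishes at every rigid map. The infinitesimal rigid motions therefore lie in the kernel of $H$, so that $H$ is a site potential of case (L). The difference $H-H_0$ is a sum of terms $\tau_ag-g$, where each $g$ is a quadratic form invariant under the addition of constants. Hence $H$ satisfies the two assumptions made on $H_0$. By Theorem~\ref{thharm}(i) and Theorem~\ref{thmain},
\[
H+\sum_j(\tau_{a_j}h_j-h_j)=\delta'\Wlin+h,
\]
where $\delta'>0$, the $h_j$ and $h$ are quadratic site potentials of case (L), and $h\ge0$.

We now make the $h_j$ frame-indifferent. Fix a cluster $\calC\supseteq\calC_1$ containing all atoms on which they depend. If $d_\calC(y)$ is small, the rotation $R(y)$ which attains $d_\calC(y)$ is unique and depends smoothly on $y$. With a smooth cutoff $\zeta$ equal to one near zero and with small support, we set
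\[
\hat h_j(y):=\zeta(d_\calC^2(y))\,h_j\bigl(R(y)^Ty-y_0\bigr).
\]
This is a site potential of case (N). For $y=y_0+u$ we have $R(y)^Ty-y_0=u-Kx+O(|u|^2)$, with $K$ skew-symmetric, and so $\hat h_j(y_0+u)=h_j(u)+O(|u|^3)$. Likewise, $W(y_0+u)=\Wlin(u)+O(|u|^3)$.

Let $V_2:=V_1+\sum_j(\tau_{a_j}\hat h_j-\hat h_j)$. We choose $a\in\calL$ and $L\in\N$ so that $\tau_aV_2$ and $\tau_aW$ depend only on $y|_{\calC_L}$, and define
\[
\widehat V:=\tau_aV_2+\delta'(S_LW-\tau_aW).
\]
Then $\widehat V\simeq V$ and, with $|u|$ the norm of $u|_{\calC_L}$,
\[
\widehat V(y_0+u)=\delta'S_L\Wlin(u)+\tau_ah(u)+o(|u|^2).
\]
Given $y$, we can assume by invariance that $y_0$ is the rigid map closest to $y$ on $\calC_L$. Then $u:=y-y_0$ is orthogonal on $\calC_L$ to the infinitesimal rigid motions, and $|u|=d_{\calC_L}(y)$. Lemma~\ref{lemrig}(iii) in case (L) gives $S_L\Wlin(u)\ge c|u|^2$, which concludes the proof.
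\end{proof}

\subsection{Two obstructions}

We close with two examples in case (T), with $X=\Z^3$ and $p=2$. In both of them $V$ is a quadratic form. If a nonnegative $\widehat V\in\calV$ has the same total energy as $V$, then so does its second-order Taylor polynomial at zero. It therefore suffices to consider quadratic $\widehat V$.

\begin{example}[A stable lattice without a nonnegative cluster energy]\label{exterp}
{\rm Let $m=3$. There is a quadratic form $\C_1$ on $\R^{3\times3}$ such that the biquadratic form $\C_1(\eta\otimes\xi)$ is nonnegative but is not a sum of squares \cite{Ter39,Cho75}. Sums of squares form a closed cone, so that $\C_0:=\C_1+\eps|\cdot|^2$ has the same properties for small $\eps>0$. (The same perturbation is used for smooth matrix functions in \cite{KS21}.) We define
\[
V(u):=\int_{Q_1}\C_0(\nabla\tilde u)\,dx .
\]
By Plancherel's theorem, $E_V[u]\ge\eps\int_{\R^3}|\nabla\tilde u|^2dx$, so that (P) holds.

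Suppose that $\widehat V\in\calV$ is a nonnegative quadratic form with $E_{\widehat V}=E_V$. By Lemma~\ref{lemnull}, $\C_0(F)-\widehat V(Fx)$ is a combination of $2\times2$ minors. It vanishes on matrices of rank one, and hence $\C_0(\eta\otimes\xi)$ is a sum of squares, a contradiction.

In particular, the dynamical matrix of this crystal has no factorization $B^*B$. Indeed, $D(0)=0$ would force $B(0)=0$, and $B$ would define a nonnegative element of $\calV$ with total energy $E_V$. Phonon stability alone is therefore not sufficient in Theorem~\ref{thharm}.\hfill$\square$}
\end{example}

\begin{example}[The clusters cannot be uniformly bounded]\label{exsize}
{\rm Let $m=1$, and let $\partial_j$ be the centered difference with symbol $i\sin k_j$. For $\eps\in(0,1)$ we set
\[
V_\eps(u):=\bigl(|\partial_1^2\partial_2u|^2+|\partial_1\partial_2^2u|^2+|\partial_3^3u|^2-3|\partial_1\partial_2\partial_3u|^2\bigr)(0)+\eps W(u).
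\]
The symbol of the first part is $\sigma(k):=\mu(\sin k_1,\sin k_2,\sin k_3)$, where
\[
\mu(t):=t_1^4t_2^2+t_1^2t_2^4+t_3^6-3t_1^2t_2^2t_3^2
\]
is Motzkin's form, which is nonnegative and not a sum of squares \cite{Mot67}. Thus $V_\eps$ satisfies (P), and by Theorem~\ref{thharm}(ii) it has a coercive cluster energy. The range of $V_\eps$ does not depend on $\eps$.

Suppose that, along a sequence $\eps\to0$, there were nonnegative quadratic forms $\widehat V_\eps$ on one fixed cluster with $E_{\widehat V_\eps}=E_{V_\eps}$. The trace of $\widehat V_\eps$ is the average of the symbol of $V_\eps$ over the torus, and is therefore bounded. Passing to the limit along a subsequence, we obtain $\sigma=\sum_j|\lambda_j|^2$ for finitely many trigonometric polynomials $\lambda_j$. Since $\sigma$ vanishes to order six at the origin, each $\lambda_j$ vanishes there to order three. The cubic Taylor polynomials of the $\lambda_j$ then represent $\mu$ as a sum of squares, which is impossible.\hfill$\square$}
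\end{example}

\appendix
\section{The two-scale Poincar\'e inequality}\label{secpoinc}

\begin{proof}[Proof of Lemma~\ref{lempoinc}]
Working componentwise, we can assume $m=1$. All norms and integrals refer to $Q_\ell$. Let $q':=q/(q-1)$, and let $g$ be the difference between $|v|^{q-2}v$ and its average, so that $\|g\|_{q'}\le2\|v\|_q^{q-1}$. By Bogovski\u{\i}'s theorem \cite{Bog79}, there is $\varphi\in W_0^{1,q'}(Q_\ell;\R^n)$ with
\[
\mathrm{div}\,\varphi=g,\qquad\|\nabla\varphi\|_{q'}\le C\|g\|_{q'} .
\]
By scaling, $C$ does not depend on $\ell$. Poincar\'e's inequality in $Q_\ell$ and in the cubes of side $k$ gives
\[
\|\varphi\|_{q'}\le C\ell\|\nabla\varphi\|_{q'},\qquad\|\varphi-\Pi_k\varphi\|_{q'}\le Ck\|\nabla\varphi\|_{q'} .
\]
Since $v$ has average zero and $\Pi_k$ is symmetric,
\begin{align*}
\|v\|_q^q=\int vg\,dx&=-\int\nabla v\cdot(\varphi-\Pi_k\varphi)\,dx-\int\Pi_k\nabla v\cdot\varphi\,dx\\
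&\le C\bigl(k\|\nabla v\|_q+\ell\|\Pi_k\nabla v\|_q\bigr)\|v\|_q^{q-1}.\qedhere
\end{align*}
\end{proof}

\section{Notation}
\parindent0pt

\emph{Geometry and kinematics}

$\calL$, $X$: Bravais lattice and multilattice;

$Q_\ell$, $Z_\ell$, $\calC_\ell$: the cube of side $\ell$, the labels of its cells, and its atoms;

$\calK$, $y_0$: gradients of rigid maps, and the reference state;

$\tilde y$, $\Pi_k$: multilinear interpolation, and averaging over cubes of side $k$.

\medskip\emph{Energies}

$d_\calC$, $W_\calC$, $W$: strain and strain energy of a cluster, with $W=W_{\calC_1}$;

$\calV$, $\tau_a$, $S_\ell$: site potentials, their translates, and their averages over $Z_\ell$;

$\simeq$, $\succeq$: equality and inequality up to a redistribution among the sites;

$E_f$, $\mean f$: total energy, and energy per cell;

$\Whom$, $\C$: homogenized energy, and elastic moduli;

$P_\ell$, $\Delta_{\ell,k}$: oscillation of the gradient, and its increment between two scales.

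\addcontentsline{toc}{section}{References}
\begin{thebibliography}{DKMV26}

\bibitem[ABKM19]{ABKM19} S.~Adams, S.~Buchholz, R.~Koteck\'y, and S.~M\"uller. Cauchy--Born rule from microscopic models with non-convex potentials. arXiv:1910.13564, 2019.

\bibitem[AKM16]{AKM16} S.~Armstrong, T.~Kuusi, and J.-C. Mourrat. Mesoscopic higher regularity and subadditivity in elliptic homogenization. \emph{Comm. Math. Phys.}, 347:315--361, 2016.

\bibitem[AO05]{AO05} M.~P. Ariza and M.~Ortiz. Discrete crystal elasticity and discrete dislocations in crystals. \emph{Arch. Ration. Mech. Anal.}, 178:149--226, 2005.

\bibitem[Bog79]{Bog79} M.~E. Bogovski\u{\i}. Solution of the first boundary value problem for an equation of continuity of an incompressible medium. \emph{Soviet Math. Dokl.}, 20:1094--1098, 1979.

\bibitem[BS13]{BS13} J.~Braun and B.~Schmidt. On the passage from atomistic systems to nonlinear elasticity theory for general multi-body potentials with $p$-growth. \emph{Netw. Heterog. Media}, 8:879--912, 2013.

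\bibitem[BS16]{BS16} J.~Braun and B.~Schmidt. Existence and convergence of solutions of the boundary value problem in atomistic and continuum nonlinear elasticity theory. arXiv:1604.00197, 2016.

\bibitem[CDKM06]{CDKM06} S.~Conti, G.~Dolzmann, B.~Kirchheim, and S.~M\"uller. Sufficient conditions for the validity of the Cauchy--Born rule close to $\SO(n)$. \emph{J. Eur. Math. Soc.}, 8:515--530, 2006.

\bibitem[CGM11]{CGM11} S.~Conti, A.~Garroni, and S.~M\"uller. Singular kernels, multiscale decomposition of microstructure, and dislocation models. \emph{Arch. Ration. Mech. Anal.}, 199:779--819, 2011.

\bibitem[CGO24]{CGO24} S.~Conti, A.~Garroni, and M.~Ortiz. A discrete crystal model in three dimensions: the line-tension limit for dislocations. arXiv:2407.15400, 2024.

\bibitem[Cho75]{Cho75} M.-D. Choi. Positive semidefinite biquadratic forms. \emph{Linear Algebra Appl.}, 12:95--100, 1975.

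\bibitem[CS06]{CS06} S.~Conti and B.~Schweizer. Rigidity and Gamma convergence for solid-solid phase transitions with $\SO(2)$ invariance. \emph{Comm. Pure Appl. Math.}, 59:830--868, 2006.

\bibitem[Dac08]{Dac08} B.~Dacorogna. \emph{Direct methods in the calculus of variations}. Springer, second edition, 2008.

\bibitem[DKMV26]{DKMV26} M.~A. Dritschel, I.~Klep, S.~McCullough, and J.~Vol\v{c}i\v{c}. Addendum to ``Factoring non-negative operator valued trigonometric polynomials in two variables''. arXiv:2608.23073, 2026.

\bibitem[Dri04]{Dri04} M.~A. Dritschel. On factorization of trigonometric polynomials. \emph{Integral Equations Operator Theory}, 49:11--42, 2004.

\bibitem[EM07]{EM07} W.~E and P.~Ming. Cauchy--Born rule and the stability of crystalline solids: static problems. \emph{Arch. Ration. Mech. Anal.}, 183:241--297, 2007.

\bibitem[FJM02]{FJM02} G.~Friesecke, R.~D. James, and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

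\bibitem[FT02]{FT02} G.~Friesecke and F.~Theil. Validity and failure of the Cauchy--Born hypothesis in a two-dimensional mass-spring lattice. \emph{J. Nonlinear Sci.}, 12:445--478, 2002.

\bibitem[HO12]{HO12} T.~Hudson and C.~Ortner. On the stability of Bravais lattices and their Cauchy--Born approximations. \emph{ESAIM Math. Model. Numer. Anal.}, 46:81--110, 2012.

\bibitem[HS78]{HS78} W.~Holszty\'nski and J.~Slawny. Peierls condition and number of ground states. \emph{Comm. Math. Phys.}, 61:177--190, 1978.

\bibitem[KS21]{KS21} L.~Korobenko and E.~T. Sawyer. Sums of squares II: matrix functions. arXiv:2107.12505, 2021.

\bibitem[Li25]{Li25} X.~Li. Exponential quantum speedup for simulating classical lattice dynamics. arXiv:2504.05453, 2025.

\bibitem[Mar06]{Mar06} M.~Marshall. Representations of non-negative polynomials having finitely many zeros. \emph{Ann. Fac. Sci. Toulouse Math.}, 15:599--609, 2006.

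\bibitem[Mi\c{e}98]{Mie98} J.~Mi\c{e}kisz. An ultimate frustration in classical lattice-gas models. \emph{J. Stat. Phys.}, 90:285--300, 1998.

\bibitem[Mot67]{Mot67} T.~S. Motzkin. The arithmetic-geometric inequality. In \emph{Inequalities}, pages 205--224. Academic Press, 1967.

\bibitem[OT13]{OT13} C.~Ortner and F.~Theil. Justification of the Cauchy--Born approximation of elastodynamics. \emph{Arch. Ration. Mech. Anal.}, 207:1025--1073, 2013.

\bibitem[Sch03]{Sche03} C.~Scheiderer. Sums of squares on real algebraic curves. \emph{Math. Z.}, 245:725--760, 2003.

\bibitem[Sch09]{Sch09} B.~Schmidt. On the derivation of linear elasticity from atomistic models. \emph{Netw. Heterog. Media}, 4:789--812, 2009.

\bibitem[Ter39]{Ter39} F.~J. Terpstra. Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung. \emph{Math. Ann.}, 116:166--180, 1939.

\end{thebibliography}
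\end{document}
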